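# A short proof of the leave-one-out singular subspace bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou bounded the change in the leading singular subspace of a matrix when one column is appended. We prove their theorem in a few lines, using only the optimality of the truncated SVD and the triangle inequality. The proof gives the best possible constant and weakens their gap condition from $\rho>2$ to the best possible $\rho>1$. We also give short proofs, under weaker hypotheses, of their perturbation bounds for mixtures and of their error rates for spectral clustering of sub-Gaussian and Gaussian mixtures.

## 1. The theorem

Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ is the Frobenius norm. All projections are orthogonal. Lists of singular values are padded with zeros.

Let $Y\in\mathbb R^{p\times(n-1)}$ have singular values $\sigma_1\ge\sigma_2\ge\cdots$ and left singular vectors $u_1,u_2,\dots$. Append a column to form $\hat Y=(Y,y)$. Fix $1\le r\le\min(p,n-1)$ with $\sigma_r>\sigma_{r+1}$. Let $P$ and $\hat P$ project onto the spans of the leading $r$ left singular vectors of $Y$ and $\hat Y$. Put

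$$
e=\|(I-P)y\|,\qquad 
s=\Big(\sum_{j\le r}\frac{(u_j^Ty)^2}{\sigma_j^2}\Big)^{1/2},\qquad 
\rho=\frac{\sigma_r-\sigma_{r+1}}{e}\in(0,\infty].
$$

The main theorem of Zhang and Zhou [1, Theorem 2.1] states that

$$
\|\hat P-P\|_F\le \frac{4\sqrt2}{\rho}\,s\qquad\text{if }\rho>2. \tag{ZZ}
$$

Wedin's theorem gives only a bound of order $1/\rho$. The extra factor $s$, which is small in mixture models, drives the applications in [1]. We prove the following.

**Theorem 1.** *If $\sigma_r^2-\sigma_{r+1}^2>e^2$, then*

$$
\|\hat P-P\|_F\le\frac{\sqrt2\,\sigma_r\,e}{\sigma_r^2-\sigma_{r+1}^2-e^2}\;s. \tag{1}
$$

*In particular, if $\rho>1$, then*

$$
\|\hat P-P\|_F\le\frac{\sqrt2}{\rho-\rho^{-1}}\;s. \tag{2}
$$

For $\rho\ge2$, the right side of (2) is at most one third of that of (ZZ). Inequality (1) is the more general form [1, Theorem 5.1] with its constant halved.

### Previous work

The only earlier proof of (ZZ) that I know is the original one [1, §5.1]. It compares the Frobenius errors of two rank-$r$ approximations of $\hat Y$. It then expands both sides in singular coordinates, completes the coefficient matrix to an orthogonal matrix, estimates its blocks, and solves a quadratic inequality in two cases.

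We work instead from the eigenvector equation. This starting point is classical, both for subspace perturbation (Davis and Kahan [2]) and for rank-one updates (Bunch, Nielsen and Sorensen [3]). Mao and Wein [4, Lemma A.9] use it for the leading eigenvector under a rank-one update. Lyu and Wang [5] give exact $\sin\Theta$ formulas and bounds for one singular vector at a time.

### What is new

The eigenvector equation involves the *new* residual $\|(I-\hat P)y\|$, whereas (ZZ) involves the *old* residual $e$. The link is that adding a point to a least-squares fit cannot increase that point's own residual. This familiar exchange argument is implicit in the Frobenius comparison with which [1] begins. Our observation is that nothing more is needed from that comparison. The coordinate expansion, the block estimates and the case analysis all disappear.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 reprove and strengthen its principal applications, namely Theorems 2.2, 2.3, 3.1 and 3.3 of [1]. No result of [1] is used. We do not treat the adaptive algorithm or the suboptimality results of that paper.

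## 2. Proof of Theorem 1

Write $Q=I-P$ and $\hat Q=I-\hat P$. We use one standard fact, the Eckart–Young–Mirsky theorem: the truncated SVD is a best approximation of rank at most $r$, in both the Frobenius and the operator norm. It gives

$$
\|\hat Qy\|^2=\|\hat Q\hat Y\|_F^2-\|\hat QY\|_F^2\le\|Q\hat Y\|_F^2-\|QY\|_F^2=e^2 \tag{3}
$$

and

$$
\|\hat Q\hat Y\|^2\le\|Q\hat Y\|^2\le\|QY\|^2+\|Qy\|^2=\sigma_{r+1}^2+e^2. \tag{4}
$$

For $j\le r$ we have $\sigma_j^2u_j=YY^Tu_j=\hat Y\hat Y^Tu_j-(u_j^Ty)\,y$. Apply the projection $\hat Q$, which commutes with $\hat Y\hat Y^T$:

$$
\sigma_j^2\,\hat Qu_j=(\hat Q\hat Y)(\hat Q\hat Y)^T\,\hat Qu_j-(u_j^Ty)\,\hat Qy .
$$

By the triangle inequality, (3) and (4),

$$
(\sigma_j^2-\sigma_{r+1}^2-e^2)\,\|\hat Qu_j\|\le e\,|u_j^Ty|. \tag{5}
$$

Let $G=\sigma_r-(\sigma_{r+1}^2+e^2)/\sigma_r>0$. Since $\sigma_j\ge\sigma_r$, the bracket in (5) is at least $\sigma_jG$. Therefore

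$$
\|\hat P-P\|_F^2=2r-2\operatorname{tr}(\hat PP)=2\sum_{j\le r}\|\hat Qu_j\|^2\le\frac{2e^2s^2}{G^2},
$$

which is (1).

For (2), put $g=\sigma_r-\sigma_{r+1}$. Since $\sigma_{r+1}\le\sigma_r$ and $g\le\sigma_r$, we have $G\ge g-e^2/g=g(1-\rho^{-2})$. This is positive when $\rho>1$, and (2) follows from (1). ∎

**Sharpness.** Take $r=1$, $Y=(1,0)^T$ and $y=(t,1/\rho)^T$ with $t>0$, so that $s=t$. The angle $\varphi\in[0,\pi/2]$ between the two leading directions satisfies

$$
\cot2\varphi=\frac{1+t^2-\rho^{-2}}{2t/\rho},\qquad \|\hat P-P\|_F=\sqrt2\sin\varphi .
$$

Let $t\to0$. If $\rho>1$, then $\|\hat P-P\|_F/s\to\sqrt2/(\rho-\rho^{-1})$. So the constant in (2) is optimal for every $\rho>1$. If $\rho\le1$, then $\varphi$ tends to $\pi/4$ or $\pi/2$. So no bound of the form $C(\rho)s$ holds in that range.

**Several columns.** The extension to $\hat Y=(Y,Z)$ for a matrix $Z$ is suggested in [1, §2.1]. The same proof applies. Inequality (3) becomes $\|\hat QZ\|_F\le\|QZ\|_F$, and (5) becomes

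$$
(\sigma_j^2-\sigma_{r+1}^2-\|QZ\|^2)\,\|\hat Qu_j\|\le\|QZ\|_F\,\|Z^Tu_j\| .
$$

Hence Theorem 1 holds with $e=\|QZ\|_F$ and $s^2=\sum_{j\le r}\|Z^Tu_j\|^2/\sigma_j^2$.

## 3. Mixtures

Let $X_i=\theta_{z_i}+\epsilon_i\in\mathbb R^p$ for $1\le i\le n$, with labels $z_i\in\{1,\dots,k\}$. In matrix form, $X=M+E$. Let $m$ be the smallest cluster size, written $\beta n/k$ in [1]. **We assume $m\ge2$ from now on.**

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $M$, and let $\kappa$ be its rank. Let $\hat P$ project onto the leading $r$ left singular vectors of $X$. Let $P_i$ be the corresponding projection computed from $X$ with column $i$ deleted.

**Theorem 2.** *Let $\gamma=\lambda_r-\lambda_{r+1}>0$ and $\nu=\max\{\|E\|,\lambda_{r+1}/\sqrt m\}$. If $\gamma\ge16\nu$, then for every $i$,*

$$
\|\hat P-P_i\|_F\le\frac{32\nu}{\gamma}\Big(\frac1{\sqrt m}+\frac{\|P_i\epsilon_i\|}{\lambda_r}\Big).
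$$

This contains Theorems 2.2 and 2.3 of [1] and removes their dependence on $k$. Those theorems assume $m\ge10k$. They also have $\sqrt{k/m}\,\lambda_{r+1}$ in the definition of $\nu$, $\sqrt{r/m}$ in the bracket, and the constant $128$.

*Proof.* The idea is that the deleted column is, up to noise, an average of remaining columns.

Let $Y=M'+E'$ be $X$ without column $i$, and let $y=X_i$. We use the notation of Section 1, with $P=P_i$. Let $w\in\mathbb R^{n-1}$ put weight $1/(m-1)$ on each of $m-1$ other members of the cluster of $i$. Then

$$
M'w=\theta_{z_i},\qquad h:=\|w\|=(m-1)^{-1/2}\le\min\{1,\sqrt{2/m}\},
$$

and

$$
y=Yw+\xi,\qquad \xi=\epsilon_i-E'w,\qquad\|\xi\|\le\sqrt{1+h^2}\,\|E\|\le\sqrt2\,\nu. \tag{6}
$$

Up to the order of columns, $M=M'(I,w)$, and $\|(I,w)\|=(1-1/m)^{-1/2}$. So the $j$th singular value of $M'$ lies between $\sqrt{1-1/m}\,\lambda_j$ and $\lambda_j$. By Weyl's inequality, adding $E'$ moves each singular value by at most $\nu$. Thus

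$$
\sigma_r\ge\frac{\lambda_r}{\sqrt2}-\nu\ge\frac{\lambda_r}2,\qquad
\sigma_r-\sigma_{r+1}\ge\frac\gamma{\sqrt2}-\frac{\lambda_{r+1}}m-2\nu\ge\frac\gamma2 .
$$

By (6),

$$
e\le h\sigma_{r+1}+\|\xi\|\le h(\lambda_{r+1}+\nu)+\sqrt2\,\nu\le4\nu .
$$

Hence $1/\rho\le8\nu/\gamma\le1/2$, and (2) gives $\|\hat P-P_i\|_F\le2s/\rho\le16\nu s/\gamma$.

Finally, the vectors $Y^Tu_j/\sigma_j$, $j\le r$, are orthonormal. So (6) also gives

$$
s\le h+\frac{\|P_i\xi\|}{\sigma_r}\le h+\frac{2(h\nu+\|P_i\epsilon_i\|)}{\lambda_r}\le2\Big(\frac1{\sqrt m}+\frac{\|P_i\epsilon_i\|}{\lambda_r}\Big).\qquad∎
$$

## 4. Spectral clustering

Let $k\ge2$ and $\Delta=\min_{a\ne b}\|\theta_a-\theta_b\|>0$. Spectral clustering chooses labels $\hat z_i$ and centres $c_1,\dots,c_k\in\operatorname{range}\hat P$ that minimise $\sum_i\|\hat PX_i-c_{\hat z_i}\|^2$. Its loss $\ell$ is the fraction of wrong labels, minimised over permutations of the labels.

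Call a random vector $x$ *$\sigma$-sub-Gaussian* if $\mathbb E\exp\langle v,x\rangle\le\exp(\sigma^2\|v\|^2/2)$ for all $v$. Assume that the $\epsilon_i$ are independent and $\sigma$-sub-Gaussian. Put

$$
\psi=\frac{\Delta\sqrt{m/k}}{\sigma(\sqrt n+\sqrt p)},\qquad
\omega=\frac{\lambda_\kappa}{\sigma(\sqrt n+\sqrt p)},\qquad q=1+\sqrt{p/n}.
$$

The first two quantities are called $\psi_1$ and $\rho_1$ in [1].

**Theorem 3.** *If $r=\kappa$ and $\omega\ge80$, then*

$$
\mathbb E\ell\le\exp\Big(-\Big(1-\frac{204}\psi-\frac{1600}{\omega^2}\Big)\frac{\Delta^2}{8\sigma^2}\Big)+\exp(-n/2).
$$

**Theorem 4.** *If $\epsilon_i\sim N(0,\sigma^2I)$ and $\kappa\le r\le\min(k,p)$, then, with no condition on $\omega$,*

$$
\mathbb E\ell\le\exp\Big(-\Big(1-\frac{1500\,q}\psi\Big)\frac{\Delta^2}{8\sigma^2}\Big)+\exp(-n/2).
$$

Theorem 3 is [1, Theorem 3.1] with explicit constants and with $m\ge2$ in place of $m\ge10k$.

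Theorem 4 gives the exponent $(1-o(1))\Delta^2/(8\sigma^2)$ as soon as $\Delta/\sigma\gg k\beta^{-1/2}(1+p/n)$, where $\beta=mk/n$. Löffler, Zhang and Zhou [6] proved this for $r=k$ with $k^{10.5}$ in place of the factor $k$. Theorem 3.3 of [1] has $k^{3.5}$ and assumes $m\ge100k^3$.

### 4.1 Preliminaries

We use the following case of the inequality of Hsu, Kakade and Zhang [7]. If $x$ is $\tau$-sub-Gaussian and $R$ is a fixed projection of rank at most $d$, where $d\ge1$, then for $t>0$,

$$
\mathbb P\big(\|Rx\|^2>\tau^2(d+2\sqrt{dt}+2t)\big)\le\exp(-t).
$$

Consequently,

$$
\mathbb P\big(\|Rx\|\ge\tau(\sqrt d+t)\big)\le\exp(-t^2/2)\qquad(t>0). \tag{7}
$$

Let $\eta=5\sigma(\sqrt n+\sqrt p)$, and let $\mathcal F$ be the event $\|E\|\le\eta$. The unit spheres of $\mathbb R^p$ and $\mathbb R^n$ have $1/4$-nets of sizes at most $9^p$ and $9^n$. Over these nets, $\|E\|\le2\max u^TEv$, and each $u^TEv$ is $\sigma$-sub-Gaussian. Hence

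$$
\mathbb P(\mathcal F^c)\le9^{n+p}\exp\big(-\eta^2/(8\sigma^2)\big)\le\exp(-n/2). \tag{8}
$$

The definitions also give

$$
\delta:=4\eta\sqrt{k/m}=\frac{20\Delta}\psi,\qquad\frac\eta{\sqrt m}\le\frac{5\Delta}\psi,\qquad\sigma\sqrt k\le\frac\Delta\psi. \tag{9}
$$

The next lemma is a version of the usual $k$-means comparison; compare [6, Lemma 4.2]. Write $v_{ab}=(\theta_b-\theta_a)/\|\theta_b-\theta_a\|$.

**Lemma 5.** *Suppose that $\kappa\le r\le\min(k,p)$, that $\psi>40$, and that $\mathcal F$ holds. After a permutation of the fitted labels, whenever $z_i=a$ and $\hat z_i=b\ne a$, there is a unit vector $u\in\operatorname{range}\hat P$ with*

$$
\langle\epsilon_i,u\rangle\ge\Delta/2-2\delta,\qquad\|u-v_{ab}\|\le4\delta/\Delta .
$$

*Proof.* Since $M$ has rank at most $r$, we have $\|\hat PX-X\|\le\|E\|\le\eta$. So $\hat PX-M$ has norm at most $2\eta$ and rank at most $2k$.

Let $C$ be the matrix with columns $c_{\hat z_i}$. The matrix $\hat PM$ is a competitor in the $k$-means problem, so $\|C-\hat PX\|_F\le\|\hat PE\|_F\le\sqrt k\,\eta$. Therefore

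$$
\|C-M\|_F\le(1+2\sqrt2)\sqrt k\,\eta\le\delta\sqrt m .
$$

Each $\theta_a$ occurs at least $m$ times as a column of $M$, so it lies within $\delta$ of some fitted centre. These centres are distinct because $2\delta<\Delta$. Relabel so that $\|c_a-\theta_a\|\le\delta$ for all $a$.

Take $u=(c_b-c_a)/\|c_b-c_a\|$. Since $\hat PX_i$ is at least as close to $c_b$ as to $c_a$,

$$
\langle X_i-c_a,u\rangle=\langle\hat PX_i-c_a,u\rangle\ge\tfrac12\|c_b-c_a\|\ge\Delta/2-\delta .
$$

As $X_i-c_a=\epsilon_i+(\theta_a-c_a)$, this gives the first claim. The second follows from $\big\|x/\|x\|-x'/\|x'\|\big\|\le2\|x-x'\|/\|x'\|$ with $x=c_b-c_a$ and $x'=\theta_b-\theta_a$. ∎

### 4.2 Proof of Theorem 3

Let $\alpha=102/\psi+800/\omega^2$. We may assume $\alpha<1/2$, since otherwise the bound exceeds $1$.

On $\mathcal F$, Theorem 2 applies with $\nu=\|E\|\le\eta$ and $\gamma=\lambda_\kappa$, because $\eta/\lambda_\kappa=5/\omega\le1/16$. It gives

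$$
\|\hat P\epsilon_i\|\le\|P_i\epsilon_i\|+\eta\|\hat P-P_i\|_F\le\Big(1+\frac{800}{\omega^2}\Big)\|P_i\epsilon_i\|+\frac{2\eta}{\sqrt m}.
$$

If $i$ is mislabelled, the left side is at least $\Delta/2-2\delta$ by Lemma 5. Then (9) yields

$$
\|P_i\epsilon_i\|\ge\frac\Delta2\cdot\frac{1-100/\psi}{1+800/\omega^2}\ge\sigma\sqrt k+(1-\alpha)\frac\Delta2 .
$$

The projection $P_i$ is independent of $\epsilon_i$. By (7), the last event has probability at most $\exp(-(1-2\alpha)\Delta^2/(8\sigma^2))$. Average over $i$ and add (8). ∎

### 4.3 Proof of Theorem 4

Rotational invariance is used in [6, Lemma 4.4] to control individual singular vectors. Both [6] and [1] combine it with a splitting of the spectrum and a perturbation bound. Applied to the whole projection, it makes both of these steps unnecessary.

We may assume $\psi>1500q$. Let $R$ project onto $\operatorname{range}\hat P+\operatorname{range}M$, which has dimension at most $2k$. Almost surely $X$ has full rank and distinct nonzero singular values. So, for fixed $M$, the projection $R$ is a function of $XX^T$. We claim that

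$$
\mathbb P\big(\mathcal F\text{ and }\|R\epsilon_i\|>4q\Delta\big)\le\exp\big(-\Delta^2/(8\sigma^2)\big). \tag{10}
$$

Let $L\subset\mathbb R^n$ consist of the vectors that sum to zero on every cluster. Its dimension is $d=n-k\ge n/2$. Write the $i$th coordinate vector as $w+v$, where $w$ is the uniform probability vector on the cluster of $i$. Then $v\in L$, $\|v\|\le1$, $\|w\|\le m^{-1/2}$, and $\epsilon_i=Ew+Ev$.

Let $O$ be independent of $E$, act as a Haar-distributed orthogonal map on $L$, and act as the identity on $L^\perp$. Then $MO=M$, and $EO$ has the law of $E$. Replacing $E$ by $EO$ replaces $X$ by $XO$, which changes neither $XX^T$ nor $\|E\|$. Hence

$$
(R,\|E\|,Ev)\quad\text{and}\quad(R,\|E\|,EOv)\quad\text{have the same law.}
$$

A uniform unit vector in $\mathbb R^d$ is $d^{-1/2}$-sub-Gaussian. Indeed, each coordinate has zero odd moments and $2j$th moment

$$
\frac{(2j-1)!!}{d(d+2)\cdots(d+2j-2)}\le\frac{(2j-1)!!}{d^j}.
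$$

Now condition on $E$ with $\|E\|\le\eta$. Then $R$ is fixed, and $EOv$ is $\tau$-sub-Gaussian with $\tau=\eta\sqrt{2/n}=5\sqrt2\,q\sigma$. Apply (7) with $t=\Delta/(2\sigma)$. Outside an event of probability at most $\exp(-\Delta^2/(8\sigma^2))$, we obtain on $\mathcal F$

$$
\|R\epsilon_i\|\le\frac\eta{\sqrt m}+\tau\Big(\sqrt{2k}+\frac\Delta{2\sigma}\Big)\le q\Delta\Big(\frac{15}\psi+\frac5{\sqrt2}\Big)\le4q\Delta ,
$$

where we used (9). This proves (10).

Suppose now that $\mathcal F$ holds, that $\|R\epsilon_i\|\le4q\Delta$, and that $z_i=a$ but $\hat z_i=b\neq a$. The vector $u-v_{ab}$ of Lemma 5 lies in the range of $R$. So

$$
\langle\epsilon_i,v_{ab}\rangle\ge\frac\Delta2-2\delta-\frac{4\delta}\Delta\|R\epsilon_i\|\ge\frac\Delta2\Big(1-\frac{720q}\psi\Big).
$$

For each fixed $b$, the variable on the left has law $N(0,\sigma^2)$. A union bound over the $k-1$ values of $b$, together with (10), gives

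$$
\mathbb P(\mathcal F\text{ and }i\text{ is mislabelled})\le k\exp\Big(-\Big(1-\frac{1440q}\psi\Big)\frac{\Delta^2}{8\sigma^2}\Big).
$$

By (9), $\log k\le k\le\Delta^2/(\sigma\psi)^2\le(q/\psi)\,\Delta^2/(8\sigma^2)$. So the factor $k$ is absorbed by raising $1440$ to $1500$. Average over $i$ and add (8). ∎

## References

[1] A. Y. Zhang and H. H. Zhou, Leave-one-out singular subspace perturbation analysis for spectral clustering, *Ann. Statist.* 52 (2024), 2004–2033; arXiv:2205.14855. Theorem numbers refer to the arXiv text.

[2] C. Davis and W. M. Kahan, The rotation of eigenvectors by a perturbation. III, *SIAM J. Numer. Anal.* 7 (1970), 1–46.

[3] J. R. Bunch, C. P. Nielsen and D. C. Sorensen, Rank-one modification of the symmetric eigenproblem, *Numer. Math.* 31 (1978), 31–48.

[4] C. Mao and A. S. Wein, Optimal spectral recovery of a planted vector in a subspace, arXiv:2105.15081.

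[5] H. Lyu and R. Wang, An exact $\sin\Theta$ formula for matrix perturbation analysis and its applications, arXiv:2011.07669.

[6] M. Löffler, A. Y. Zhang and H. H. Zhou, Optimality of spectral clustering in the Gaussian mixture model, *Ann. Statist.* 49 (2021), 2506–2530; arXiv:1911.00538.

[7] D. Hsu, S. M. Kakade and T. Zhang, A tail inequality for quadratic forms of subgaussian random vectors, *Electron. Commun. Probab.* 17 (2012), no. 52.
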